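\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\hs}{\hat s}

\begin{document}

\begin{center}
{\Large\bf How Fast Can Hadron Cross-Sections Grow\\[6pt] in the Chiral Limit?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Froissart--Martin bound becomes empty when the pion mass goes to zero. Dymarsky argued that a power law takes its place, with an exponent that depends on two unknown parameters. We eliminate one of them in general, and both for pion scattering. From unitarity, fixed-$t$ analyticity with arbitrary polynomial growth, and the low-energy chiral expansion, we show that the energy-averaged total cross-sections of massless pions grow at most as $(s\log^2 s)^{1/3}$, with an explicit coefficient fixed by $f_\pi$. The exponent $1/3$ is optimal under these assumptions: we construct crossing-symmetric amplitudes that attain it. For massive pions we prove a cube-root bound valid at every energy.
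\end{abstract}

\section{Introduction}

Hadron total cross-sections rise slowly with energy. Over a wide range the data can be fitted by $\log^2 s$ or by the small power $s^{0.0808}$ \cite{DL}. The classic restriction on this rise is the Froissart--Martin bound $\sigma\lesssim(\pi/m_\pi^2)\log^2s$ \cite{Froissart,Martin}, which also has versions for energy averages \cite{Ynd,CGG}. Its coefficient diverges in the chiral limit, so it is natural to ask what replaces it there.

Model-dependent arguments have suggested a $\log^2s$ law with a finite coefficient \cite{models}. Dymarsky \cite{D} reached a different conclusion. He assumed that the jump of the amplitude across the $t$-channel cut obeys $|\rho|\lesssim s^N(2t/s)^a$ at small $t$ and arbitrarily large $s$, and found
\begin{equation}\label{dym}
\sigma\lesssim s^{N/(1+a)-1}.
\end{equation}
The assumption is an extrapolation of the softness of pions to an unphysical region. It leaves $N$, $a$ and the overall coefficient undetermined.

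The best general bound for massless particles known to us is that of Correia, Georgoudis and Guerrieri \cite{CGG}. It assumes two subtractions and allows $\sigma$ to grow linearly in $s$. Two-Goldstone exchange is known to produce a power tail in the impact parameter $b$ and logarithmic singularities at $t=0$ \cite{AG,IR}. For a single Goldstone boson the phase shift $\propto s/b^6$ would suggest an interaction radius $\propto s^{1/6}$. But, as stressed by Li \cite{Li}, an effective theory with cutoff $\Lambda$ controls this phase only for $b\gg\sqrt s/\Lambda^2$, which again allows $\sigma\sim s$.

In this paper we bound the average
\begin{equation}
\bar\sigma(s)=s\int_s^\infty\frac{ds'}{s'^2}\,\sigma(s'),
\end{equation}
which is at least $\sigma(s)$ if the cross-section does not decrease above $s$. Our main result, for two-flavor QCD with massless pions, is
\begin{equation}\label{main}
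\bar\sigma(s)\le\frac{1+o(1)}{4\pi f_\pi^2}
\left(\frac{\gamma}{45}\,\frac{s}{f_\pi^2}\log^2\frac{s}{f_\pi^2}\right)^{1/3},
\qquad \gamma_{\pi^0\pi^0}=11,\quad\gamma_{\pi^+\pi^0}=7 .
\end{equation}
Here $f_\pi$ is the chiral-limit value of the constant whose physical value is $92$ MeV. The other charge states are bounded through the isospin relation $\sigma_{\pi^+\pi^+}+\sigma_{\pi^+\pi^-}=\sigma_{\pi^0\pi^0}+\sigma_{\pi^+\pi^0}$. The derivation uses no hypothesis about $\rho$. The chiral expansion enters only in the limit where all invariants tend to zero.

In section 2 we first show that softness of the $t$-channel cut at bounded energies gives $\bar\sigma=O(s^{1/(1+a)})$, however large $N$ may be. We then derive \eqref{main}, obtain a counterpart for $m_\pi>0$, and show that the exponent cannot be lowered. Technical estimates are collected in the appendices.

\section{Froissart Bound without a Mass Gap}

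Consider an $s\leftrightarrow u$ symmetric elastic amplitude of spinless particles of mass $m\ge0$. Put $\hs=s-4m^2$ and $\nu=(s-u)/2=s-2m^2+t/2$. The letters $C$ and $c$ denote positive constants. We make two standard assumptions.

\medskip\noindent
{\bf (U)} In the physical region
\begin{equation}
A(s,t)=16\pi\sqrt{s/\hs}\,\sum_l\eta_l(2l+1)a_l(s)P_l(1+2t/\hs),\qquad |a_l|^2\le\Im a_l ,
\end{equation}
with $\eta_l=1$, or $\eta_l=1+(-1)^l$ for identical particles. The cross-section $\sigma=\sum_l\sigma_l$, where $\sigma_l=16\pi\eta_l(2l+1)\Im a_l/\hs$, is finite at each energy.

\medskip\noindent
{\bf (A)} For $t$ in some interval $[-t_1,0]$, the amplitude is analytic in $\Im\nu>0$, $|\nu|>\nu_1$, and continuous in $(\nu,t)$ up to the boundary. It goes to its complex conjugate under $\nu\to-\nu^*$, and $|A|\le C(1+|\nu|)^N$ for some integer $N$. For massless pions we take $\nu_1=|t|/2$, where the physical region begins.

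\medskip
Assign to each wave the impact parameter $b_l=(2l+1)/\sqrt{\hs}$. For a fixed $s_*$ define the tail
\begin{equation}\label{T}
T(R)=\int_{s_*}^\infty\frac{ds}{s^2}\sum_{l\ge3,\ b_l>R}\sigma_l(s).
\end{equation}
For the waves with $b_l\le R$ we use $\Im a_l\le1$ and $\sum_{l\le l_0}\eta_l(2l+1)\le(l_0+3/2)^2$. This gives
\begin{equation}\label{split}
\bar\sigma(s)\le4\pi\big(R+2/\sqrt{\hs}\big)^2+s\,T(R),\qquad s\ge s_*,\quad R\sqrt{\hs}\ge5 .
\end{equation}

We will estimate $T$ using an arc integral of the kind introduced in \cite{arcs}. Take $s_0>4m^2$ and $-\min(t_1,\hs_0/2)\le t\le0$, with $r=s_0-2m^2+t/2>\nu_1$. In appendix A we show that (U) and (A) imply $\int_{s_0}^\infty\sigma\,ds/s^2<\infty$ and
\begin{equation}\label{arc}
B(t)\equiv\frac1{2r^2}\int_0^\pi d\varphi\,e^{-2i\varphi}A\big|_{\nu=re^{i\varphi}}
=\int_{s_0}^\infty\frac{ds}{\nu^3}\,\Im A(s,t).
\end{equation}

Without a gap we cannot continue the partial wave expansion to $t>0$. Instead we take a finite difference at physical $t$, in the way one bounds the tail of a probability distribution from its characteristic function. For an integer $n\ge1$ let
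\begin{equation}
\Delta f=\sum_{k=-n}^n c_k\,f(-k^2q^2),\qquad c_k=(-1)^k\binom{2n}{n+k}.
\end{equation}
This operation annihilates polynomials in $t$ of degree less than $n$, so $\Delta f=O(q^{2n})$ if $f$ is analytic at $t=0$. Applied to \eqref{arc} it gives
\begin{equation}\label{sumrule}
\Delta B=\int_{s_0}^\infty\frac{\sqrt{s\hs}\;ds}{(s-2m^2)^3}\sum_l\sigma_l\,\omega_l,\qquad
\omega_l=\Delta\Big[\frac{(s-2m^2)^3}{\nu^3}P_l(1+2t/\hs)\Big].
\end{equation}
At large spin the weights $\omega_l$ are described by
\begin{equation}
\Phi(x)=\sum_kc_kJ_0(kx)=\frac1\pi\int_0^\pi d\varphi\,\big[2-2\cos(x\cos\varphi)\big]^n .
\end{equation}
This function is positive for $x>0$, vanishes as $x^{2n}$ at the origin, and tends to $c_0>0$ at infinity. In appendix B we prove that, uniformly for $\hs\ge2n^2q^2$,
\begin{equation}\label{kernel}
\lim_{l\to\infty}\frac{\omega_l}{\Phi(qb_l)}=1,\qquad
|\omega_l|+\Phi(qb_l)\le C_l\,(q^2/\hs)^n\quad\text{for each }l .
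\end{equation}
Thus $\omega_l\ge\Phi(qb_l)/2$ except for finitely many waves, and those contribute only $O(q^{2n})$. Since $\inf_{x\ge1}\Phi>0$, we obtain, with $s_*=s_0$ fixed,
\begin{equation}\label{tail}
T(1/q)\le C\big(|\Delta B|+q^{2n}\big).
\end{equation}

Now impose the softness hypothesis of \cite{D} on the single function $B$, which involves only a bounded range of complex energies.

\medskip\noindent
{\bf (S)} For one value of $s_0$, $B(t)$ continues to a bounded analytic function in a small disc around $t=0$ cut along $t\ge0$, and its jump is $O(t^a)$ with $a>0$.

\medskip\noindent
Then $B$ is the Cauchy integral of its jump plus a function analytic at zero. Choose $n>a$. Comparing residues shows that
\[
\Delta\,\frac1{y-t}=\frac{(2n)!\,q^{2n}}{\prod_{k=0}^n(y+k^2q^2)} .
\]
The integral of this expression against $y^a\,dy$ over $y>0$ converges and is proportional to $q^{2a}$. Hence $\Delta B=O(q^{2a})$, and \eqref{tail} gives $T(R)=O(R^{-2a})$. Setting $R^2\propto s^{1/(1+a)}$ in \eqref{split}, we conclude that (U), (A) and (S) imply
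\begin{equation}\label{general}
\boxed{\ \bar\sigma(s)=O\big(s^{1/(1+a)}\big)\ }
\end{equation}
In contrast with \eqref{dym}, the exponent does not involve $N$. If spin is ignored, as in \cite{D}, the proof applies unchanged to the average of the $pp$ and $p\bar p$ amplitudes.

\subsection{Massless Pions}

For pions the arc can be shrunk to the origin, and (S) becomes unnecessary. Set $m=0$ and $f_\pi=1$. We need the following low-energy property.

\medskip\noindent
{\bf (C)} As $\nu\to0$, uniformly in $\Im\nu\ge0$ and $-2|\nu|\le t\le0$,
\begin{equation}\label{C}
A=V(s,t)+V(u,t)+U(t)+\nu^2W(t)+o\big(|\nu|^4\log^2|\nu|\big).
\end{equation}
Here $V$ is a polynomial of degree at most two in $t$. Its coefficients are analytic in the $s$-plane cut along $s\ge0$, continuous up to the cut, and real for $s<0$. The functions $U$ and $W$ are real, and
\[
W=w_0+w_1t+t^2Q\big(\log(-t)\big),\qquad Q(x)=-\tfrac13\beta x^3+\dots,
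\]
where $Q$ is a polynomial of degree at most three.

\medskip
Let us derive (C) for $\pi^0\pi^0$ and $\pi^+\pi^0$ scattering and compute $\beta$. We assume, as usual, that the chiral expansion is asymptotic in this domain and that its terms remain finite in the forward and backward directions. Through order $p^6$ the amplitude is a polynomial plus single-channel terms with only S- and P-wave discontinuities \cite{SSF}. These are of the form \eqref{C}.

At order $p^8$ choose the renormalization scale $\mu^2=|\nu|$ and put $L=\log(1/\mu^2)$. A coupling of order $p^{2k+2}$ is a polynomial of degree at most $k$ in $L$ \cite{RG}, so a graph of order $p^8$ with $j$ loops carries at most $L^{3-j}$. Up to $O(|\nu|^4L)$ only trees and one-loop bubbles remain:
\[
L^3p_1+L^2p_2+L^2\sum_{x=s,t,u}E_x\log\frac{\mu^2}{-x}.
\]
Here $p_1,p_2,E_x$ are homogeneous quartic polynomials. The two vertices of a bubble have orders $(p^2,p^6)$ or $(p^4,p^4)$, so $E_x$ contains only the waves $l\le2$ of channel $x$. In particular it is divisible by $x^2$. Independence of $\mu$ requires $3p_1=\sum_xE_x$. To the same accuracy the expression therefore equals $-\frac13\sum_xE_x\log^3(-x)+L^2p_2$. The polynomial $p_2$ is a combination of $s^4+u^4$, $\nu^2t^2$ and $t^4$. In each monomial we may replace $L^2$ by $\log^2(-s)$, $\log^2(-u)$ or $\log^2(-t)$, as appropriate. This gives \eqref{C}.

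The constant $\beta$ follows from two-pion unitarity in the $t$-channel D-wave. The leading logarithm of the one-loop invariant amplitude is $L[3s^2+(t-u)^2]/(96\pi^2)$ \cite{GL}. It gives isospin amplitudes $(5,2)\times Ls^2(3+\cos^2\theta)/(96\pi^2)$ for $I=(0,2)$. At squared energy $t$ the D-waves are thus
\begin{equation}\label{Dwave}
\big(a_2^{I=0},a_2^{I=2}\big)\simeq(5,2)\,\frac{t^2\log(1/t)}{23040\pi^3},\qquad \Im a_2^I\simeq|a_2^I|^2 .
\end{equation}
The crossed-channel D-wave $a_2^{(t)}$ is $(a_2^{I=0}+2a_2^{I=2})/3$ for $\pi^0\pi^0$ and $(a_2^{I=0}-a_2^{I=2})/3$ for $\pi^+\pi^0$. Its imaginary part contains the factor $\gamma=(25+8)/3=11$ or $\gamma=(25-4)/3=7$. The $\nu^2$ term of $160\pi\Im a_2^{(t)}P_2(2\nu/t)$ must equal $\nu^2\Im W\simeq\pi\beta\nu^2t^2\log^2t$. Hence
\begin{equation}\label{beta}
\beta=\frac{960\,\gamma}{(23040\pi^3)^2}=\frac{\gamma}{135\,(4\pi)^6}.
\end{equation}

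From here on we use only (U), (A) and (C). Take $n=3$ and $s_0=18q^2$, and let $q\to0$. Insert \eqref{C} into the arc \eqref{arc}. The term $U$ gives zero, $\nu^2W$ gives $\pi W/2$, and the remainder gives $o(q^4\log^2q)$. The two $V$ terms combine into an integral of $V(s,t)$ around a full circle, which we deform to $|s|=1$:
\[
\frac1{2i}\oint_{|s|=1}\frac{V(s,t)\,ds}{(s+t/2)^3}+\int_{s_0}^1\frac{ds}{\nu^3}\Im V(s,t).
\]
The first term does not depend on $s_0$ and is analytic at $t=0$, so $\Delta$ reduces it to $O(q^6)$. Write $\Im V=s\sum_lv_lP_l(1+2t/s)$, where $v_l=0$ for $l\ge3$, and put $\tilde\sigma_l=\sigma_l-v_l\,\theta(1-s)$. Then
\begin{equation}\label{subtracted}
\int_{s_0}^\infty\frac{ds}{s^2}\sum_l\tilde\sigma_l\,\omega_l=\frac\pi2\Delta W+o(q^4\log^2q).
\end{equation}
Since $\sum_kc_kk^4=0$, the $\log^3q$ term of $\Delta W$ cancels, leaving
\begin{equation}\label{K}
\Delta W=\beta K q^4\log^2q^2+O(q^4\log q),\qquad K=-\sum_{k\ne0}c_kk^4\log k^2=324\log3-384\log2 .
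\end{equation}

By \eqref{C}, $\Im A-\Im V=o(s^4\log^2s)$ uniformly at physical angles as $s\to0$. Project this relation on $l\le2$, then evaluate it at $t=0$ and use $\sigma_l\ge0$ for the other waves. The result is $\sum_l|\tilde\sigma_l|=o(s^3\log^2s)$. By \eqref{kernel}, any fixed wave, weighted with either $\omega_l$ or $\Phi(qb_l)$, contributes to \eqref{subtracted} at most
\[
C_l\,q^6\int_{s_0}^\infty\frac{ds}{s^5}\,|\tilde\sigma_l|=o(q^4\log^2q).
\]
Likewise $\int_0^{s_0}ds\,s^{-2}\sum_{l\ge3}\sigma_l=o(q^4\log^2q)$. Above a sufficiently large fixed spin all terms in \eqref{subtracted} are non-negative, and $\omega_l$ can be replaced by $\Phi(qb_l)$ with an arbitrarily small relative error. Therefore
\begin{equation}\label{smeared}
\int_0^\infty\frac{ds}{s^2}\sum_{l\ge3}\sigma_l\,\Phi(qb_l)=\Big(\frac\pi2\beta K+o(1)\Big)q^4\log^2q^2 .
\end{equation}
With $s_*=0$ this gives $T(R)=O(R^{-4}\log^2R)$ at once. The Tauberian argument of appendix B gives the exact asymptotics,
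\begin{equation}\label{exact}
T(R)=\big(16\pi\beta+o(1)\big)\frac{\log^2R^2}{R^4}.
\end{equation}
For $\beta>0$ we put $R^6=\frac89\beta s\log^2s$ in \eqref{split}. The two terms become $4\pi R^2$ and $2\pi R^2$ to leading order, and
\begin{equation}\label{pion}
\boxed{\ \limsup_{s\to\infty}\frac{\bar\sigma(s)}{(s\log^2s)^{1/3}}\le4\pi(3\beta)^{1/3}\ }
\end{equation}
For $\beta=0$ the same follows with $R^6=\epsilon s\log^2s$ and $\epsilon\to0$. Substituting \eqref{beta} yields \eqref{main}.

For a single shift-symmetric Goldstone boson, the soft expansion \cite{BGHK} has the form \eqref{C} with $Q$ linear and a remainder $O(|\nu|^4)$. The same estimates then give $T=O(R^{-4})$ and $\bar\sigma=O(s^{1/3})$.

\subsection{Massive Pions}

For $m>0$ a cube-root bound follows from the analyticity established in axiomatic field theory, without the chiral expansion. Consider $\pi^0\pi^0$ scattering with no $\pi\pi$ bound states. For $|t|<4m^2$ the amplitude obeys a twice-subtracted dispersion relation, and the partial wave expansion of its absorptive part converges \cite{Martin}. The coefficient of $\nu^{2k}$ in $A$, for $k\ge1$, is therefore $\frac2\pi\int ds\,\nu^{-2k-1}\Im A$.

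Put $\bar t=t-4m^2/3$, $x=s-4m^2/3$ and $z=x/\hs>1$. By crossing, the quartic Taylor term of $A$ at the symmetric point is proportional to $(2\nu^2+\frac32\bar t^{\,2})^2$. So the coefficient of $\nu^2\bar t^{\,2}$ is $3/2$ times that of $\nu^4$. Since $\nu=x+\bar t/2$, this says that $\int ds\,(x^{-3}\partial_t^2-3x^{-4}\partial_t)\Im A=0$ at $\bar t=0$, or
\begin{equation}\label{null}
\int_{4m^2}^\infty\frac{ds}{x^5}\sqrt{\frac s{\hs}}\sum_{l=4,6,\dots}(2l+1)\Im a_l\,\big[8z^2P_l''(z)-12zP_l'(z)\big]=60\,I_D,
\end{equation}
where
\[
I_D=\int_{4m^2}^\infty\frac{\sqrt s\;ds}{x^3\,\hs^{5/2}}\,\Im a_2(s).
\]
This is a known crossing sum rule \cite{null}. Sinha and Zahed \cite{SZ} used a sum rule of this kind to bound an averaged cross-section, replacing all high-spin weights by the one for $l=4$. We keep their growth with $l$ and combine it with $\Im a_l\le1$.

Let $J=l(l+1)\ge20$. The $k$-th derivative of $2zP_l''-3P_l'$ at $z=1$ is $2P_l^{(k+2)}(1)+(2k-3)P_l^{(k+1)}(1)$. It equals $J(J-8)/4$ for $k=0$ and $P_l''(1)(J-9)/3$ for $k=1$, and it is non-negative for $k\ge2$. So the bracket in \eqref{null} is at least $J(J-8)$.

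Assign to wave $l$ the interval $[l(l-1)/2,(l+1)(l+2)/2]$, of length $2l+1$. For $l=4,6,\dots$ these intervals tile $[6,\infty)$. The mean of $4(v-6)^2$ over such an interval is $(J-11)^2+(4J+1)/3<J(J-8)$. Now fill the initial fraction $\Im a_l$ of each interval. Because $4(v-6)^2$ is increasing, the sum in \eqref{null} is at least its integral over the filled set. That set has length at least $\hs\sigma/(32\pi)-6$, so
\begin{equation}\label{cube}
\int_{4m^2}^\infty\frac{ds}{x^5}\sqrt{\frac s{\hs}}\,\Big(\frac{\hs\,\sigma(s)}{32\pi}-6\Big)_+^3\le45\,I_D .
\end{equation}
Using $x<s$, the monotonicity of $\hs/s$, and Jensen's inequality for the average $\bar\sigma$, we find for every $s>4m^2$
\begin{equation}\label{massive}
\boxed{\ \bar\sigma(s)\le\frac{192\pi}{\hs}+32\pi\Big(\frac s{\hs}\Big)^{5/6}(45\,I_D\,s)^{1/3}\ }
\end{equation}
With the chiral D-wave \eqref{Dwave}, $I_D$ grows as $\log^3(f_\pi/m)$ when $m\to0$. The coefficient in \eqref{massive} then diverges as a single logarithm, compared with $1/m^2$ for the Froissart--Martin bound.

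\subsection{Saturation of the Bounds}

We now construct massless amplitudes that attain the exponents in \eqref{general} and \eqref{pion}. Amplitudes that saturate the gapped Froissart bound and obey the unitarity inequalities were constructed by Kupsch \cite{Kupsch}. Like him, we first prove $|a_l|^2\le C\Im a_l$ and then reduce the overall normalization.

For $\kappa\ge2$ let $h(x)=x^2(1+x)^{-1}(1+x/\kappa)^{-1/2}$ and define
\begin{gather}
F(s)=\int_0^\infty\frac{h(x)\,dx}{(1+x)^2(x-s)},\qquad G(s)=\int_0^\infty\frac{h(x)\,dx}{(\kappa+x)^2(x-s)},\nonumber\\
A_\kappa=\frac{\lambda\,\kappa}{\log^2\kappa}\Big[(s^2+u^2)\,G(s)G(u)F(t)+\text{cyclic in }s,t,u\Big].\label{block}
\end{gather}
All constants below are independent of $\kappa$. For $\alpha=1,\kappa$ the density $\varrho=h/(\alpha+x)^2$ vanishes at $x=0$ and obeys $\varrho+(\alpha+x)|\varrho'|\le C/(\alpha+x)$. Its integral is $O(\log\kappa)$ for $\alpha=1$ and $O(1)$ for $\alpha=\kappa$. Splitting the Cauchy integrals at $|x-s|=(\alpha+|s|)/4$ gives, up to and on the cut,
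\begin{equation}\label{FG}
|F(s)|\le\frac{C\log\kappa}{1+|s|},\qquad|G(s)|\le\frac C{\kappa+|s|},\qquad|A_\kappa|\le\frac{C(|s|+|t|)^2}{\kappa}.
\end{equation}
In particular $h|G|^2\le C\Im G$ and $h|F|^2\le C\log^2\kappa\,\Im F$ for $s>0$.

In the physical region $A_\kappa=\lambda\,[G(s)X+F(s)Y]/\log^2\kappa$, with the positive functions
\[
X=\kappa(s^2+u^2)G(u)F(t)+(t\leftrightarrow u),\qquad Y=\kappa(t^2+u^2)G(t)G(u).
\]
At fixed $s$ both are positive superpositions of terms
\[
\frac{p(t)}{(x-u)(y-t)}={\rm const}+\frac1{x+y+s}\Big[\frac{p(y)}{y-t}+\frac{p(-s-x)}{x-u}\Big],
\]
where $x,y>0$ and $p$ is a quadratic polynomial, positive on the real line. The even partial waves of the two poles are positive multiples of Legendre functions $Q_l>0$. Hence $X_l=s^{-1}\int_{-s}^0XP_l\,dt$ satisfies $0\le X_l\le X_0$, and similarly $0\le Y_l\le Y_0$. Integrating \eqref{FG} gives
\[
X_0\le C\log\kappa\,\frac{\kappa s}{\kappa+s}\log(1+s)\le Ch(s)\log^2\kappa,\qquad
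Y_0\le C\frac{\kappa s}{\kappa+s}\log\Big(1+\frac s\kappa\Big)\le Ch(s).
\]
Here we used that $h$ is of order $s^2$, $s$ and $\sqrt{\kappa s}$ for $s\le1$, $1\le s\le\kappa$ and $s\ge\kappa$. It follows that
\[
|GX_l+FY_l|^2\le2|G|^2X_0X_l+2|F|^2Y_0Y_l\le C\log^2\kappa\;\Im(GX_l+FY_l).
\]
So for one small $\lambda>0$, every $A_\kappa$ obeys $|a_l|^2\le\Im a_l$ at all spins and energies. For $\kappa\le s\le8\kappa$ we have $\Im G(s)\ge c/\kappa$, $G(-s)\ge c/\kappa$ and $F(0)\ge c$. The cross-section of $A_\kappa$ is therefore at least $c/\log^2\kappa$ in that range.

The unitarity inequality survives rescaling of the momenta and convex combinations. For $0<a\le2$ set
\begin{equation}\label{example}
A(s,t)=\sum_{j\ge1}\frac{A_{\kappa_j}(2^js,2^jt)}{j(j+1)},\qquad\kappa_j=2^{(2+a)j}.
\end{equation}
By \eqref{FG} the sum converges locally uniformly. It is fully crossing symmetric, has Mandelstam analyticity, and satisfies (U) and (A). Its $j$-th term contributes at least $c\,2^j/j^4$ to $\sigma$ for $1\le s/2^{(1+a)j}\le8$. These intervals cover all large $s$, so
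\begin{equation}\label{lower}
\sigma(s)\ge c\,\frac{s^{1/(1+a)}}{\log^4s}.
\end{equation}

Both $\Im F(t)$ and $\kappa\Im G(t)$ are at most $\pi\min(1,t^2)\le\pi t^a$. The jump of $A_\kappa$ across the $t$-cut is thus at most $C(|s|+t)^2t^a/\kappa$, and that of $A$ is at most $C(|s|+t)^2t^a$. In the arc integral, each term of \eqref{block} gives $F(t)$ or $G(t)$ times a function analytic for $|t|\ll s_0$. Hence (S) holds, and the exponent in \eqref{general} is optimal for $0<a\le2$.

For $a=2$ we also check (C). We have $F(s)=F(0)+F'(0)s+s^2\int dx\,\varrho/[x^2(x-s)]$, and likewise for $G$. So for $|s|\le2$ each of $F$ and $\kappa G$ is a linear function with bounded coefficients plus $O(|s|^2\log(2+1/|s|))$. In the domain of (C) this gives
\[
|A_\kappa-p_\kappa|\le C\kappa^{-1}|\nu|^4\log(2+1/|\nu|)
\]
for $|\nu|\le1$. Here $p_\kappa$ is a symmetric polynomial with terms of degree two and three and coefficients $O(1/\kappa)$. For $|\nu|\ge1$ the same inequality follows from \eqref{FG}. Since $\kappa_j=16^j$, the sum \eqref{example} is a symmetric cubic polynomial plus $O(|\nu|^4\log|\nu|)$. This is (C) with $\beta=0$.

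To obtain $\beta>0$, average \eqref{example} with one more amplitude \eqref{block}, with $\kappa=2$ and $h$ multiplied by $\log^2(e+1/x)$. The unitarity estimates are unchanged up to constants. Now $F$ and $G$ contain $s^2$ times a cubic polynomial in $\log(-s)$ with negative leading coefficient, so (C) holds with $\beta>0$. A rescaling of the momenta sets $\beta$ to the QCD value \eqref{beta}, while \eqref{lower} still holds. The exponent $1/3$ in \eqref{main} is therefore the best that follows from (U), (A) and (C).

\section{Summary}

We have studied which power of energy replaces the Froissart bound when pions are massless. The results and their limits are as follows.

\begin{itemize}
\item Averaged cross-sections of massless pions obey the bound \eqref{main}, which has no free parameter. Its inputs are unitarity, fixed-$t$ analyticity with polynomial growth of any degree, and the chiral expansion. The last two are standard assumptions, but are not theorems of massless QCD.

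\item If the $t$-channel jump of one finite-energy arc is $O(t^a)$, then $\bar\sigma=O(s^{1/(1+a)})$. The high-energy parameter $N$ of \eqref{dym} drops out. For protons we have not determined $a$, and (S) remains a hypothesis.

\item For massive pions, \eqref{cube} and \eqref{massive} bound the $\pi^0\pi^0$ cross-section at all energies in terms of the physical D-wave.

\item The exponent $1/3$ is attained by explicit amplitudes. We do not claim that the logarithm or the coefficient in \eqref{main} is optimal. The examples obey the unitarity inequalities but are not shown to come from a field theory, so QCD itself may have slower growth.

\item Saturation of \eqref{general} would reproduce the empirical exponent $0.0808$ only for $a\simeq11.4$, whereas the pion tail \eqref{exact} corresponds to $a=2$. This supports the conclusion of \cite{D} that such bounds do not explain the observed slow rise.
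\end{itemize}

\appendix
\section{Number of Subtractions}

Here we derive \eqref{arc}. The idea of controlling high-energy growth by smearing in $t$ is taken from \cite{smear}.

Let $\phi(t)$ be smooth on $[-\hs,0]$ and vanish for $t\le-\tau$, where $\tau\le\hs/2$. Suppose $|\phi^{(k)}|\le E\tau^{-1-k}$ for $k\le4$. The polynomial $P_l(1+2t/\hs)$ is an eigenfunction of $\partial_t\,t(1+t/\hs)\partial_t$ with eigenvalue $l(l+1)/\hs$. Moving this operator twice onto $\phi$ produces no boundary terms and gives $|\int\phi P_l\,dt|\le CE\,[1+\tau l(l+1)/\hs]^{-2}$. Summing with $|a_l|\le1$ we get
\begin{equation}\label{test}
\Big|\int dt\,\phi(t)A(s,t)\Big|\le CE\,s/\tau .
\end{equation}

Apply Cauchy's theorem in the upper half-plane to $K_\epsilon A$, where $K_\epsilon=\nu^{-3}(1-i\epsilon\nu)^{-N}$ and $\epsilon>0$. There is no contribution from infinity. By crossing, $\int_{s_0}^\infty ds\,\Im(K_\epsilon A)$ equals an arc integral that tends to $B(t)$ uniformly as $\epsilon\to0$. Integrate this identity against a smooth real $\psi(t)$ supported in the range of $t$ allowed in \eqref{arc}, and do the $t$-integral first. The $t$-derivatives of $K_\epsilon$ are $O(s^{-3})$ uniformly in $\epsilon$, so by \eqref{test} the integrand in $s$ is $O(s^{-2})$. Dominated convergence gives
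\begin{equation}\label{weak}
\int dt\,\psi B=\int_{s_0}^\infty ds\int dt\,\psi\,\nu^{-3}\Im A .
\end{equation}

Let $\Psi(|\vec x|)$ be the convolution with itself of a smooth non-negative radial function on $\mathbb R^3$ supported in $|\vec x|\le1/2$. Take $\psi=\tau^{-1}\Psi(\sqrt{-t/\tau})$, normalized to unit integral. It is smooth in $t$ because $\Psi$ is smooth and even. Since $\sqrt{-t}=|\vec p-\vec p\,'|$, it is a positive definite kernel on the sphere of momenta. Its Legendre coefficients $\psi_l=\int\psi P_l\,dt$ are therefore non-negative, and each tends to $1$ as $\tau\to0$.

Replace $\nu^{-3}$ by $(s-2m^2)^{-3}$ in \eqref{weak}. The error is estimated by \eqref{test} with $E=C\tau s^{-4}$, so it is $O(s^{-3})$ uniformly in $\tau$. The left side of \eqref{weak} is at most $\max|B|$. Thus $\int_{s_0}^\infty ds\,s^{-2}\sum_l\sigma_l\psi_l$ is bounded as $\tau\to0$, and Fatou's lemma gives $\int_{s_0}^\infty\sigma\,ds/s^2<\infty$.

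Because $|\Im A(s,t)|\le\Im A(s,0)$, the right side of \eqref{arc} now converges absolutely and is continuous in $t$. As \eqref{weak} holds for every $\psi$, \eqref{arc} holds pointwise.

\section{Legendre Polynomials and Bessel Functions}

To prove \eqref{kernel}, put $x=qb_l$ and $\zeta=\hs/(s-2m^2)\in(0,1]$. Then $\omega_l=\sum_kc_kH_l(kx)$, where
\[
H_l(x)=\Big(1-\frac{\zeta x^2}{2(2l+1)^2}\Big)^{-3}P_l\Big(1-\frac{2x^2}{(2l+1)^2}\Big).
\]
The estimate at fixed $l$ follows from Taylor's theorem. By the Mehler--Heine formula \cite{Szego}, $H_l\to J_0$ uniformly on compact subsets of the complex plane and uniformly in $\zeta$. Both $\omega_l$ and $\Phi$ are divisible by $x^{2n}$, so $\omega_l/x^{2n}\to\Phi/x^{2n}$ in the same sense. The limit is strictly positive for real $x$. Hence $\omega_l/\Phi\to1$ uniformly on any interval $0<x\le x_0$.

For $x\ge x_0$, the condition $\hs\ge2n^2q^2$ keeps all scattering angles below $\pi/2$. Bernstein's inequality $|P_l(\cos\theta)|\le(2/(\pi l\sin\theta))^{1/2}$ \cite{Szego} then shows that the terms with $k\ne0$ are $O(x_0^{-1/2})$. Both $\omega_l$ and $\Phi$ equal $c_0+O(x_0^{-1/2})$. Letting $x_0\to\infty$ proves \eqref{kernel}.

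To derive \eqref{exact} we use the Wiener--Pitt theorem \cite{Hardy}. Let $k$ be integrable with nowhere vanishing Fourier transform. Let $g$ be real and bounded, with $\limsup[g(y+\delta)-g(y)]\le0$ as $y\to\infty$ and $\delta\to0^+$. The theorem states that $\int k(v)g(y+v)\,dv\to g_\infty\int k$ implies $g(y)\to g_\infty$.

We take $n=3$ and
\[
g(y)=\frac{e^{4y}\,T(e^y)}{1+4y^2},\qquad k(v)=e^{-3v}\Phi'(e^v).
\]
The function $g$ is bounded because $T(0)<\infty$ and $T=O(R^{-4}\log^2R)$. It satisfies the one-sided condition because $T$ is non-increasing. With $q=e^{-y}$, the left side of \eqref{smeared} equals
\[
\int_0^\infty dx\,\Phi'(x)\,T(x/q)=q^4\int dv\,k(v)\,[1+4(y+v)^2]\,g(y+v).
\]
Since $k$ decays exponentially in both directions, \eqref{smeared} gives $\int k(v)g(y+v)\,dv\to\pi\beta K/2$.

The Fourier transform of $k$ is $M(4+i\xi)$, where the Mellin transform of $J_0$ gives
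\[
M(z)=\int_0^\infty dx\,x^{-z}\Phi'(x)=-\frac{z\,\Gamma(-z/2)}{2^z\,\Gamma(1+z/2)}\,\big(15-6\cdot2^z+3^z\big).
\]
At $z=4+i\xi$ the last factor is $15-96\cdot2^{i\xi}+81\cdot3^{i\xi}$. By the triangle inequality it vanishes only if $2^{i\xi}=3^{i\xi}=1$, that is, at $\xi=0$. There the zero cancels the pole of the Gamma function, and $\int k=M(4)=K/32\ne0$. Hence $g\to16\pi\beta$, which is \eqref{exact}.

\end{document}
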